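\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\FC}{\mathbf{F}}
\newcommand{\rt}[1]{\mathsf{#1}}
\newcommand{\kw}[1]{\textbf{#1}}
\newcommand{\err}{\rt{err}}
\newcommand{\ifc}[2]{\langle #1,#2\rangle}
\newcommand{\incr}[1]{#1\texttt{++}}
\newcommand{\decr}[1]{#1\texttt{-{}-}}

\title{Deciding safety by typing in monoconditional protection systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we settle the safety problem for monoconditional protection systems in the access-matrix model of Harrison, Ruzzo and Ullman. Harrison and Ruzzo showed in 1978 that safety is undecidable when commands may test two conditions, and decidable when they test one condition and never destroy a subject or an object. We remove the restriction on destruction and determine the exact complexity: the problem is decidable and complete for the fast-growing class $\FC_{\omega+1}$. In particular, no fixed number of compositions of the Ackermann function bounds the time needed to solve it. Our algorithm uses permission interfaces resembling those that Kouzapas and Philippou introduced to verify privacy policies in the $\pi$-calculus. A type preservation theorem shows that it is sound to treat a permission as unlimited, and a realisation theorem shows when doing so is exact. For the lower bound we show that commands with one condition can synchronise by competing for a small supply of objects.
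\end{abstract}

\maketitle

\section{Introduction}

A protection system determines which subjects hold which rights over which objects, and how these rights may change. The first question to ask of such a system is whether a right can end up where it was not before. Harrison, Ruzzo and Ullman~\cite{HRU76} called this the \emph{safety} problem and proved it undecidable. Much of the later theory of access control has been a search for restrictions under which it can be solved.

\subsection{A type-based approach to safety}

One of the earliest restrictions studied is a bound on the number of conditions that a command may test. Harrison and Ruzzo~\cite{HR78} proved that two conditions give undecidability, even if nothing is ever deleted or destroyed. For \emph{monoconditional} systems, whose commands test at most one condition, they proved decidability provided that no command destroys a subject or an object (see also~\cite[Chapter~3]{Bishop}). This left one case of the classification unresolved, that of arbitrary monoconditional systems. To the best of our knowledge it has remained open since.

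We resolve it with an approach that has a parallel in the verification of privacy policies. Kouzapas and Philippou~\cite{KP17} assign to a $\pi$-calculus system a \emph{permission interface}, which records the permissions exercised within each group. A dissemination permission carries a multiplicity, either a number or the unlimited value $\omega$. Interfaces are ordered, and a type preservation theorem reduces safety of the system to a property of its interface. That method is sound, but it may reject safe systems. We show that for monoconditional commands our approach is exact.

\subsection{Contribution}

The paper establishes the following.

\begin{description}
\item[Permission Interfaces] In Section~\ref{sec:interfaces} we define interfaces for access matrices, together with an order under which one entity may be split into several.

\item[Soundness and Safety] Steps preserve this order (Theorem~\ref{thm:preservation}), and sufficiently many disjoint copies of a permission behave like an unlimited supply (Theorem~\ref{thm:realisation}). It follows that safety of monoconditional systems is decidable and lies in $\FC_{\omega+1}$ (Theorem~\ref{thm:upper}).

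\item[Lower Bound] The problem is $\FC_{\omega+1}$-hard (Theorem~\ref{thm:lower}). Hence it is neither primitive recursive nor Ackermannian.

\item[Typed Systems] Both bounds also hold for monoconditional systems in Sandhu's typed access matrix model (Remark~\ref{rem:variants}).
\end{description}

\section{Overview of the Approach}

This section explains informally why destruction makes the problem difficult and how each of the two bounds is obtained.

\subsection{Commands with one condition}

Without destruction, each entry of the matrix can be traced back through a single chain of earlier entries, and separate chains do not obstruct each other. Destruction invalidates this picture.

\begin{exa}\label{ex:firm}
Consider the following commands.
\[
\begin{array}{ll}
\rt{found}: & \kw{create subject } X;\ \kw{create subject } Y;\ \kw{enter } \rt{staff} \kw{ into } (X,Y)\\[1mm]
\rt{hire}: & \kw{if } \rt{staff} \kw{ in } (X,Y) \kw{ then create subject } Z;\ \kw{enter } \rt{staff} \kw{ into } (X,Z)\\[1mm]
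\rt{close}: & \kw{if } \rt{staff} \kw{ in } (X,Y) \kw{ then destroy subject } X;\\
& \qquad \kw{destroy subject } Z;\ \kw{enter } \rt{paid} \kw{ into } (Y,Y)
\end{array}
\]
Although $\rt{close}$ has one condition, it can only run when three distinct subjects exist. It consumes two of them, and it erases the unboundedly many rights that they may hold. Thus entities act as resources, and destruction acts as a reset.
\end{exa}

\subsection{Unlimited permissions}

We want to decide when a permission deserves the multiplicity $\omega$. Counting its occurrences is not enough. A thousand $\rt{staff}$ entries that $\rt{hire}$ has placed in one row are all erased by one $\rt{close}$. On the other hand, a thousand entries produced by $\rt{found}$ share no entity, and a short run cannot exhaust them. The right measure is therefore the number of \emph{pairwise disjoint} occurrences.

An interface declares some kinds of entry unlimited. A command that tests such an entry receives a private copy of it, on fresh entities. This is sound because a command with one condition cannot check that two entries share an entity.

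The upper bound then follows from a dichotomy. If some kind of entry has many disjoint occurrences, we declare it unlimited and use induction. Otherwise a bounded set of entities meets all relevant entries, and Dickson's lemma bounds the length of a shortest unsafe run. Each round of the induction costs a constant number of applications of the Ackermann function.

\subsection{Synchronisation by scarcity}

The lower bound shows that this cost is unavoidable. Given a finite control, commands with one condition can maintain a stack of counters. They cannot test that an entry belongs to the top frame, but they can delete a right that all other frames carry, so that a wrong choice causes a loss which is detected later. One such stack computes the Ackermann function of its maximal height, and a sequence of stacks iterates that function. Finally, the finite control is itself implemented by a handshake in which the parties compete for a small supply of objects.

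\section{Protection Systems}\label{sec:systems}

We first recall the model of~\cite{HRU76}. We then introduce a normal form on which both bounds are proved.

\subsection{Syntax and Semantics}

A \emph{protection system} consists of a finite set $R$ of rights and a finite set of commands. A command has formal parameters, a list of conditions of the form ``$a$ \kw{in} $(X,Y)$'' with $a\in R$, and a body, which is a sequence of primitive operations on the parameters. The system is \emph{monoconditional} if every command has at most one condition.

A \emph{configuration} consists of a finite set $O$ of \emph{entities}, taken from an infinite set of names, a set $S\subseteq O$ of \emph{subjects}, and a set of rights for each cell in $S\times O$. We call the members of $O\setminus S$ \emph{pure objects}. The primitive operations are as follows.
\begin{itemize}
\item \kw{enter} $a$ \kw{into} $(u,v)$ and \kw{delete} $a$ \kw{from} $(u,v)$ are applicable when $u\in S$ and $v\in O$. They add $a$ to the cell or remove it, whether or not it was present.
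\item \kw{create subject} $u$ and \kw{create object} $u$ are applicable when $u\notin O$. They add $u$ as a subject or as a pure object, with empty cells.
\item \kw{destroy subject} $u$ is applicable when $u\in S$, and \kw{destroy object} $u$ when $u\in O\setminus S$. They remove $u$ and its cells.
\end{itemize}
An \emph{instance} of a command replaces its parameters by names, not necessarily distinct. It is \emph{enabled} if the tested cells exist and contain the tested rights. An enabled instance yields a step if its operations are applicable one after the other.

\begin{defi}[Safety]
An enabled instance \emph{leaks} a right $r$ if some prefix of its body is applicable and ends by entering $r$ into a cell that does not contain $r$ at that moment. A configuration is \emph{safe} for $r$ if no instance leaks $r$ from any configuration reachable from it. The \emph{safety problem} takes as input a system, a configuration and a right.
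\end{defi}

\subsection{Programs}

Fix a finite set $R$ of rights and a finite set $\Gr$ of \emph{groups}. A \emph{matrix} $M=(V,E)$ is a finite set $V$ of entities, each belonging to one group, with a set $E$ of \emph{facts} $a(u,v)$, where $a\in R$ and $u,v\in V$. We call $u$ and $v$ the \emph{ends} of the fact, and we call the fact a \emph{loop} if $u=v$. Two facts are \emph{disjoint} if they have no end in common.

\begin{defi}[Program]
A \emph{program} has a finite set $Q$ of control states, containing a state $\err$, and a finite set of \emph{rules} $\rho=(q,U,\varphi,D,N,E^-,E^+,q')$, where:
\begin{itemize}
\item $q,q'\in Q$, and $U$ and $N$ are disjoint finite sets of variables, each with a group;
\item the \emph{condition} $\varphi$ is either absent or a single fact over $U$;
\item $D\subseteq U$, $E^-$ is a set of facts over $U$, and $E^+$ is a set of facts over $(U\setminus D)\cup N$.
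\end{itemize}
Let $\sigma$ be an injective, group-preserving map that sends $U$ into $V$ and $N$ to fresh names, with $\sigma(\varphi)\in E$ if $\varphi$ is present. Then $\rho$ takes $(q,M)$ to $(q',M')$, where $M'$ is obtained by deleting the facts $\sigma(E^-)$, removing the entities $\sigma(D)$ with all their facts, adding the entities $\sigma(N)$, and adding the facts $\sigma(E^+)$, in this order. The step \emph{touches} the entities $\sigma(U)$.
\end{defi}

We identify runs up to renaming, and assume that no name is reused within a run of a program. A \emph{witness} is a run that ends in $\err$. The \emph{width} $k$ of a program is the maximum of $|U|+|N|$ over its rules.

\begin{lem}[Normal Form]\label{lem:normal}
Given a monoconditional system, a configuration and a right $r$, one can compute in exponential time a program and a pair $(q_0,M_0)$ that has a witness if and only if the configuration is unsafe for $r$.
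\end{lem}

\begin{proof}
Take one group for each initial entity, one for created subjects, and one for created pure objects. An entity created under a recycled name counts as new. A configuration is then a matrix, and the group of an entity tells whether it is a subject.

Until the first leak, $r$ occurs only in initial cells that have held it from the start. The control states are $\err$ and the sets $I$ of initial cells. The state $I$ records the cells that still hold $r$.

A \emph{pattern} for a command is a partition of its parameters, with each class marked either by a group or as absent. Every instance in a configuration has a pattern, which says which parameters receive equal names and what these names denote. Fix a state $I$ and a pattern in which the tested cell, if any, exists. Let $U$ be the set of classes not marked absent, and let $\varphi$ be the condition read over $U$. Execute the body symbolically. Each create operation introduces a new variable, which its class denotes from then on. The pattern determines which operations are applicable. Together with $I$, it also determines whether an applicable prefix leaks $r$.

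If a prefix leaks, add a rule from $I$ to $\err$ with these $U$ and $\varphi$ and no effect. Otherwise, if the whole body is applicable, add a rule from $I$ to the updated set of cells. In this rule $D$ consists of the destroyed variables of $U$, and $N$ of the new variables that survive. The set $E^-$ consists of the facts over $U$ that some operation deletes, and $E^+$ of the facts over surviving variables whose last operation is an \kw{enter}.

This rule has the same effect as the instances with that pattern. So runs without a leak correspond to runs of the program that avoid $\err$, and a first leak corresponds to a step into $\err$. There are exponentially many states and patterns.
\end{proof}

\subsection{Complexity Classes}

We follow Schmitz~\cite{Schmitz16}. For $j\in\N$ let
\[
\begin{array}{ll}
F_0(x)=x+1, & F_{j+1}(x)=F_j^{x+1}(x),\\[1mm]
F_\omega(x)=F_{x+1}(x), \qquad & F_{\omega+1}(x)=F_\omega^{x+1}(x),
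\end{array}
\]
where exponents denote iteration. These functions are strictly increasing and exceed their argument, and $F_2(x)=2^{x+1}(x+1)-1$. The class $\mathfrak F_\omega$ consists of the functions computable in time $O(F_\omega^\kappa(n))$ for some constant $\kappa$. It contains $F_\omega$.

The class $\FC_{\omega+1}$ consists of the problems decidable in time $F_{\omega+1}(f(n))$ for some $f\in\mathfrak F_\omega$. It is closed under complement, and hardness refers to many-one reductions in $\mathfrak F_\omega$. No $\FC_{\omega+1}$-hard problem is decidable in time $O(F_\omega^\kappa(n))$ for a constant $\kappa$~\cite[Section~5]{Schmitz16}. The following problem is $\FC_{\omega+1}$-complete~\cite[Section~2.3.2]{Schmitz16}: given a deterministic Minsky machine $\mathcal M$ whose sum of counters is bounded by $F_{\omega+1}(|\mathcal M|)$, does $\mathcal M$ halt?

\section{Permission Interfaces}\label{sec:interfaces}

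Fix a program of width $k$. The \emph{shape} of a fact $a(u,v)$ consists of the right $a$, the groups of $u$ and $v$, and a bit that says whether $u=v$. Conditions of rules have shapes in the same way. The number $d$ of shapes is at most $2|R||\Gr|^2$.

\begin{defi}[Interface]
An \emph{interface} is a pair $\Theta=\ifc{\Omega}{M}$ of a set $\Omega$ of shapes and a matrix $M$. A fact is \emph{counted} if its shape is not in $\Omega$.

For a rule $\rho$ we define a rule $\rho^\Omega$. If $\rho$ has no condition, or the shape of its condition is not in $\Omega$, then $\rho^\Omega=\rho$. Otherwise let $X$ be the set of variables of the condition, and let $\rho^\Omega$ be the rule without a condition
\[
(q,\ U\setminus X,\ -,\ D\setminus X,\ N\cup(X\setminus D),\ E^-|_{U\setminus X},\ E^+,\ q').
\]
We write $(q,\ifc{\Omega}{M})\to(q',\ifc{\Omega}{M'})$ if some $\rho^\Omega$ takes $(q,M)$ to $(q',M')$.
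\end{defi}

The shapes in $\Omega$ are the permissions of multiplicity $\omega$. A rule that needs one creates its own copy of the entities involved. The rule $\rho^\Omega$ has width at most $k$ and tests only counted facts. For $\Omega=\emptyset$ we recover the semantics of the program.

\begin{exa}
In Example~\ref{ex:firm}, suppose that the shape of $\rt{staff}(X,Y)$ is in $\Omega$. Then $\rt{close}$ becomes a rule that destroys an existing subject $Z$, creates $Y$, and enters $\rt{paid}(Y,Y)$. The rule still needs $Z$. Only the entities named in the condition are supplied for free.
\end{exa}

We next say when one interface is a type for another.

\begin{defi}[$\Theta_1\preceq\Theta_2$]
Let $\Theta_i=\ifc{\Omega_i}{(V_i,E_i)}$ for $i\in\{1,2\}$. We write $\Theta_1\preceq\Theta_2$ if $\Omega_1\subseteq\Omega_2$ and there is a group-preserving partial map $h$ from $V_2$ onto $V_1$ with the following property. Every fact $a(u,v)\in E_1$ whose shape is not in $\Omega_2$ has a \emph{lift}, that is, a fact $a(u',v')\in E_2$ of the same shape with $h(u')=u$ and $h(v')=v$.
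\end{defi}

The map $h$ need not be injective, so facts that share an entity in $\Theta_1$ may have disjoint lifts in $\Theta_2$. We will use two special cases.
\begin{enumerate}
\item[(O1)] If $\Omega\subseteq\Omega'$ then $\ifc{\Omega}{M}\preceq\ifc{\Omega'}{M}$. Take $h$ to be the identity.
\item[(O2)] If $M_1$ \emph{embeds} in $M_2$, by an injective map that preserves groups and counted facts, then $\ifc{\Omega}{M_1}\preceq\ifc{\Omega}{M_2}$. Take $h$ to be the inverse map.
\end{enumerate}

\section{Soundness and Safety}

We first show that passing to a larger interface loses no witness. We then prove a converse for permissions with many disjoint occurrences. The two results together bound the length of witnesses.

\subsection{Type Preservation}

The next theorem is the reason for allowing only one condition. With two conditions that share a variable, the two lifts need not share an entity.

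\begin{thm}[Type Preservation]\label{thm:preservation}
If $\Theta_1\preceq\Theta_2$ and $(q,\Theta_1)\to(q',\Theta_1')$, then $(q,\Theta_2)\to(q',\Theta_2')$ for some $\Theta_2'$ with $\Theta_1'\preceq\Theta_2'$.
\end{thm}

\begin{proof}
Let $h$ witness $\Theta_1\preceq\Theta_2$. Let the given step apply the rule $\rho^{\Omega_1}=(q,U,\varphi,D,N,E^-,E^+,q')$ with the map $\sigma_1$. Let $X$ be the set of variables of $\varphi$ if $\varphi$ is present and its shape is in $\Omega_2$, and let $X=\emptyset$ otherwise. Then $\rho^{\Omega_2}$ matches the variables $U\setminus X$ and creates the variables $N\cup(X\setminus D)$.

Define $\sigma_2$ as follows. It sends the created variables to fresh names, and each $x\in U\setminus X$ to an $h$-preimage of $\sigma_1(x)$. If $\varphi$ is present and $X=\emptyset$, choose the preimages for the variables of $\varphi$ to be the ends of a lift of $\sigma_1(\varphi)$. This is consistent because the lift of a loop is a loop. The map $\sigma_2$ is injective because $\sigma_1$ is. So $\rho^{\Omega_2}$ applies with $\sigma_2$. Let $\Theta_2'$ be the result.

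Define $h'$ by two clauses, which agree where they overlap:
\begin{itemize}
\item $h'(\sigma_2(w))=\sigma_1(w)$ for $w\in(U\setminus D)\cup N$;
\item $h'(v)=h(v)$ whenever $h(v)$ is defined and is not in $\sigma_1(D)$.
\end{itemize}
The entities removed from $\Theta_2$ are mapped by $h$ into $\sigma_1(D)$, so every $v$ in the second clause survives. Hence $h'$ is a group-preserving partial map from the entities of $\Theta_2'$ onto those of $\Theta_1'$.

Let $f$ be a fact of $\Theta_1'$ whose shape is not in $\Omega_2$. There are two cases.
\begin{itemize}
\item Case $f=\sigma_1(e)$ with $e\in E^+$. Then $\sigma_2(e)$ is a lift of $f$.
\item Otherwise, $f$ is a fact of $\Theta_1$ that is not in $\sigma_1(E^-)$ and has no end in $\sigma_1(D)$. Let $\hat f$ be its lift in $\Theta_2$. The ends of $\hat f$ survive, and $h'$ agrees with $h$ on them. Moreover $\hat f$ is not deleted, because $h$ maps every deleted fact into $\sigma_1(E^-)$. So $\hat f$ is still a lift of $f$.\qedhere
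\end{itemize}
\end{proof}

Induction on the length of a run gives the form that we will use.

\begin{cor}\label{cor:witness}
If $\Theta_1\preceq\Theta_2$ and $(q,\Theta_1)$ has a witness of length $\ell$, then so does $(q,\Theta_2)$.
\end{cor}

\subsection{Realisation}

A run that uses an unlimited permission can be replayed without it, provided that the matrix holds enough disjoint copies.

\begin{thm}[Realisation]\label{thm:realisation}
Let $s\notin\Omega$ be a shape, and suppose that $(q,\ifc{\Omega\cup\{s\}}{M})$ has a witness of length $\ell$. If $M$ contains $(k+1)\ell$ pairwise disjoint facts of shape $s$, then $(q,\ifc{\Omega}{M})$ has a witness of length $\ell$.
\end{thm}

\begin{proof}
The witness touches at most $k\ell$ entities, and each is an end of at most one of the disjoint facts. So there are disjoint facts $f_1,\dots,f_\ell$ of shape $s$ whose ends are never touched. Remove these ends from $M$. The same steps form a witness from the smaller matrix, and we denote its matrices by $M_0,\dots,M_\ell$.

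Call step $j$ \emph{special} if it applies $\rho^{\Omega\cup\{s\}}$ for a rule $\rho$ whose condition has shape $s$. Rename the created entities so that those which a special step $j$ creates for variables of the condition are the corresponding ends of $f_j$. Give all other created entities names that do not occur in $M$.

Now replay the run from $\ifc{\Omega}{M}$. At a special step $j$, apply $\rho^\Omega=\rho$ with its condition mapped to $f_j$ and all other variables mapped as before. At any other step apply the same rule with the same map. We claim that after $j$ steps the replayed matrix contains $M_j$ and also, on entities outside $M_j$, the facts $f_{j+1},\dots,f_\ell$.

The claim holds for $j=0$. If it holds for $j-1$, then step $j$ can be replayed, and it does not touch the ends of $f_{j+1},\dots,f_\ell$. It adds the same facts as the original step. Any additional entity that it removes is an end of $f_j$, and any additional fact that it deletes involves such an end. None of these belongs to $M_{j-1}$, so the claim holds for $j$. The replay passes through the same control states and is therefore a witness.
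\end{proof}

\subsection{System Safety}

A sequence of pairs $(\gamma_i,v_i)\in\Gamma\times\N^e$ is \emph{bad} if there are no $i<i'$ with $\gamma_i=\gamma_{i'}$ and $v_i\le v_{i'}$ componentwise. We need a quantitative form of Dickson's lemma. Bounds of this kind are known~\cite{McAloon84,FFSS11}, and Appendix~\ref{app:bounds} proves the version below.

\begin{lem}\label{lem:dickson}
Let $t\ge\max(8,|\Gamma|,e)$. Let $(\gamma_i,v_i)_{0\le i<L}$ be a bad sequence in $\Gamma\times\N^e$ in which every entry of $v_i$ is at most $(t+i)^2$. Then $L\le F_\omega(2t+3)$.
\end{lem}

The following bound does not depend on the matrix. This uniformity is what makes the induction work, as in Rackoff's argument for vector addition systems~\cite{Rackoff78}.

\begin{thm}[Short Witnesses]\label{thm:short}
There is an absolute constant $\kappa$ with the following property. Let $n\ge 2$ be an upper bound on $|Q|$, $|R|$, $|\Gr|$ and $k$. If $(q,\ifc{\Omega}{M})$ has a witness, then it has one of length at most $F_\omega^{\kappa(d-|\Omega|+1)}(n)$.
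\end{thm}

\begin{proof}
We use downward induction on $|\Omega|$. Put $B=F_\omega^{\kappa(d-|\Omega|)}(n)$, so that $B\ge n$. By the induction hypothesis, $B$ bounds the length of shortest witnesses for every set $\Omega\cup\{s\}$ with $s\notin\Omega$. If $\Omega$ contains all shapes, this statement is vacuous. Take a shortest witness
\[
(q_0,\ifc{\Omega}{M_0})\to\dots\to(q_L,\ifc{\Omega}{M_L}).
\]
We must show that $L\le F_\omega^\kappa(B)$, and we may assume that $L>B$. Call an index $j$ \emph{early} if $L-j>B$.

\emph{Step 1: early matrices have small covers.} Let $j$ be early and $s\notin\Omega$. By (O1) and Corollary~\ref{cor:witness}, $(q_j,\ifc{\Omega\cup\{s\}}{M_j})$ has a witness, hence one of length at most $B$. If $M_j$ contained $(k+1)B$ pairwise disjoint facts of shape $s$, Theorem~\ref{thm:realisation} would give a witness of length at most $B<L-j$ from $(q_j,\ifc{\Omega}{M_j})$. This would contradict minimality.

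Now take a maximal family of pairwise disjoint facts for each shape outside $\Omega$. The ends of these facts form a set of at most $\mu=2d(k+1)B$ entities that meets every counted fact of $M_j$.

\emph{Step 2: supports.} Let $S_j$ consist of the entities of $M_j$ that are touched by steps $j+1,\dots,L$, together with the counted facts among them. It has at most $k(L-j)$ entities. The steps $j+1,\dots,L$ test only counted facts, so they form a witness from $(q_j,\ifc{\Omega}{S_j})$.

Suppose that $j<j'$, that $q_j=q_{j'}$, and that $S_{j'}$ embeds in $S_j$. Then $S_{j'}$ embeds in $M_j$. By (O2) and Corollary~\ref{cor:witness} there is a witness of length $L-j'<L-j$ from $(q_j,\ifc{\Omega}{M_j})$. So no such pair $j<j'$ exists.

\emph{Step 3: supports as vectors.} For early $j$, Step~1 gives a list $z_1,z_2,\dots$ of at most $\mu$ entities of $S_j$ that meets every fact of $S_j$. Let $\gamma_j$ consist of $q_j$ and the restriction of $S_j$ to this list, with each $z_i$ renamed to $i$. It ranges over a set $\Gamma$ with
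\[
|\Gamma|\le|Q|\,(\mu+1)\,|\Gr|^\mu\,2^{|R|\mu^2}.
\]
The \emph{profile} of any other entity $u$ of $S_j$ consists of its group, the set of pairs $(a,i)$ such that $a(u,z_i)$ is a fact of $S_j$, and the set of pairs $(a,i)$ such that $a(z_i,u)$ is a fact of $S_j$. It describes all facts at $u$. There are $e=|\Gr|\,4^{|R|\mu}$ profiles. Let $v_j\in\N^e$ count the entities of each profile.

If $\gamma_j=\gamma_{j'}$ and $v_{j'}\le v_j$, then $q_j=q_{j'}$ and $S_{j'}$ embeds in $S_j$. By Step~2, the pairs $(\gamma_j,v_j)$, listed for $j=L-B-1$ down to $0$, form a bad sequence. Its term of index $i$ has entries at most $k(B+1+i)$. Lemma~\ref{lem:dickson} with $t=\max(8,|\Gamma|,e,k,B+1)$ gives
\[
L\le B+F_\omega(2t+3).
\]
Since $d\le 2n^3$ and $n\le B$, the number $t$ is at most exponential in a fixed polynomial of $B$. Since $F_\omega(x)\ge 2^x$, the right-hand side is at most $F_\omega^\kappa(B)$ for a suitable absolute constant $\kappa$.
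\end{proof}

We can now state the first half of the main result.

\begin{thm}[Safety]\label{thm:upper}
The safety problem for monoconditional protection systems is decidable and belongs to $\FC_{\omega+1}$.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:normal}, and let $n\ge2$ bound the size of the resulting program and initial matrix. By Theorem~\ref{thm:short} with $\Omega=\emptyset$, it suffices to examine the runs of length at most $\ell=F_\omega^{\kappa(d+1)}(n)$.

The number $\ell$ is computed by $\kappa(d+1)$ evaluations of $F_\omega\in\mathfrak F_\omega$ on arguments below $\ell$. Up to renaming, the runs of length at most $\ell$ can be enumerated in time exponential in a polynomial of $\ell$. As $d\le 2n^3$, the total time is at most $F_\omega^{n'}(n')\le F_{\omega+1}(n')$ for some $n'$ polynomial in $n$. Finally, $n$ is at most exponential in a polynomial of the input size.
\end{proof}

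\section{Lower Bound}

We reduce from the bounded halting problem for Minsky machines in two stages. We first construct a program of a restricted form, and then encode such programs in protection systems.

\begin{defi}[Local Program]\label{def:local}
A program with a single group, together with an initial pair $(q_0,M_0)$ where $q_0\ne\err$, is \emph{local} if:
\begin{enumerate}
\item every rule has a condition $a(x,y)$ and $U=\{x,y\}$, where $x=y$ is allowed;
\item if $y\ne x$, then $y$ occurs neither in $D$ nor in $E^+$;
\item throughout the rules and $M_0$, each right occurs only in loops or only in facts that are not loops.
\end{enumerate}
\end{defi}

\subsection{Counters and Stacks}

A \emph{script} is a nondeterministic finite flowchart over counters and stacks. A counter $c$ is initially $0$. It supports $\incr{c}$, $\decr{c}$, which blocks at $0$, and $\rt{reset}\ c$, which sets it to $0$.

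A stack is a non-empty sequence of \emph{frames}, each storing a number. Initially it consists of a \emph{base} frame storing $0$. Each stack has a designated counter $p$, its \emph{pool}. The \emph{exact semantics} of the stack instructions is the following.
\begin{itemize}
\item $\rt{push}$ performs $\decr{p}$ and adds a frame storing $0$.
\item $\rt{pop}$ discards the top frame and performs $\incr{p}$. It blocks if the top frame is the base.
\item $\rt{inc}$ and $\rt{dec}$ change the number in the top frame by one, and $\rt{dec}$ blocks at $0$.
\item $\rt{base?}$ passes if the top frame is the base, and $\rt{above?}$ passes if it is not.
\item $\rt{zero?}$ passes if $p=0$.
\end{itemize}

Figure~\ref{fig:rules} translates a script into a local program. The control states are the nodes of the flowchart, together with intermediate states for the instructions that take several rules. Every counter and every stack has its own copy of the rights shown. The initial matrix has one entity with the loop $\rt{on}$, one entity with the loop $\rt{root}$ for each counter, and one entity with the loops $\rt{base}$ and $\rt{top}$ for each stack.

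\begin{figure}[ht]
\[
\begin{array}{lrcl}
\text{jump} & \rt{on}(x,x) &\Rightarrow& \text{no effect}\\[1.5mm]
\incr{c} & \rt{root}(x,x) &\Rightarrow& +\rt{tok}(x,w)\\
\decr{c} & \rt{tok}(x,y) &\Rightarrow& -\rt{tok}(x,y)\\
\rt{reset}\ c & \rt{root}(x,x) &\Rightarrow& \dagger x,\ +\rt{root}(w,w)\\[1.5mm]
\rt{push} & \multicolumn{3}{l}{\decr{p},\ \text{followed by}}\\
 & \rt{top}(x,x) &\Rightarrow& -\rt{top}(x,x),\ +\rt{low}(x,x),\ +\rt{link}(x,w),\ +\rt{top}(w,w)\\[1.5mm]
\rt{pop} & \rt{low}(x,x) &\Rightarrow& -\rt{low}(x,x),\ +\rt{aim}(x,x)\\
 & \rt{link}(x,y) &\Rightarrow& -\rt{low}(x,x),\ -\rt{top}(x,x),\ -\rt{low}(y,y),\ -\rt{aim}(y,y)\\
 & \rt{top}(x,x) &\Rightarrow& \dagger x\\
 & \rt{aim}(x,x) &\Rightarrow& -\rt{aim}(x,x),\ +\rt{top}(x,x)\\
 & \multicolumn{3}{l}{\text{in this order, followed by } \incr{p}}\\[1.5mm]
\rt{inc} & \rt{top}(x,x) &\Rightarrow& +\rt{unit}(x,w)\\
\rt{dec} & \rt{unit}(x,y) &\Rightarrow& -\rt{unit}(x,y),\ -\rt{low}(x,x)\\
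\rt{base?} & \rt{base}(x,x) &\Rightarrow& -\rt{low}(x,x)\\
\rt{above?} & \rt{low}(x,x) &\Rightarrow& \text{no effect}\\
\rt{zero?} & \multicolumn{3}{l}{\rt{reset}\ p}
\end{array}
\]
\caption{Rules for scripts. The condition is on the left of $\Rightarrow$. The signs $-$, $+$ and $\dagger$ mark members of $E^-$, $E^+$ and $D$, and $w$ is a created variable.}
\label{fig:rules}
\end{figure}

Different counters and stacks use disjoint sets of entities. The value of a counter is the number of its $\rt{tok}$ facts. All of them start at its unique $\rt{root}$ entity, so counters are always implemented exactly. Stacks may misbehave, but this shows up as a loss in the pool.

\begin{lem}[Accounting]\label{lem:accounting}
Every execution of a script in the exact semantics is implemented by the rules. Conversely, consider a sequence of complete instructions executed by the rules. Suppose that a stack $S$ is in its initial state at the start, and that only instructions of $S$ change its pool $p$. Then:
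\begin{enumerate}
\item the final value of $p$ is at most its initial value;
\item if the two are equal, every instruction of $S$ in the sequence obeyed the exact semantics.
\end{enumerate}
\end{lem}

\begin{proof}
We represent a stack by entities $z_0,\dots,z_H$ as follows. The loop $\rt{base}$ is on $z_0$, the loop $\rt{top}$ is on $z_H$, and the loop $\rt{low}$ is on every $z_i$ with $i<H$. The links are the facts $\rt{link}(z_i,z_{i+1})$. The number in frame $i$ is the number of facts $\rt{unit}(z_i,\cdot)$. The stack has no other facts. Every exact instruction is implemented on this representation by matching $x$ or $y$ to the intended frame.

For the converse, call the $\rt{top}$, $\rt{low}$ and $\rt{aim}$ facts of $S$ its \emph{statuses}. Let the \emph{weight} be $p$ plus the number of statuses. No instruction increases the weight, in any matrix. Indeed, $\rt{push}$ decrements $p$ and adds at most one status overall. In $\rt{pop}$, the third rule removes at least one status and the other rules do not increase their number. The remaining instructions add no status and do not increase $p$.

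Moreover, a $\rt{top}$ fact is present after every instruction. This is because $\rt{push}$ and $\rt{pop}$ enter one after their last deletion, and no other instruction removes one. Initially there is exactly one status, so (1) follows.

If the two values of $p$ are equal, no instruction decreased the weight. We show by induction that every instruction then obeys the exact semantics and preserves the representation.
\begin{itemize}
\item Case $\rt{push}$, $\rt{inc}$ or $\rt{above?}$. This is immediate.
\item Case $\rt{zero?}$. The weight is preserved only if $p=0$.
\item Case $\rt{dec}$ or $\rt{base?}$. The variable $x$ denotes a frame. The weight is preserved only if that frame has no $\rt{low}$ status, so $x$ is $z_H$.
\item Case $\rt{pop}$. The first rule marks some $z_i$ with $i<H$ by $\rt{aim}$. The second selects a link from $z_j$ to $z_{j+1}$. It deletes a status unless $z_j$ carries $\rt{aim}$ and $z_{j+1}$ carries $\rt{top}$. Hence $i=j=H-1$. The remaining rules destroy $z_H$ and make $z_{H-1}$ the top frame.\qedhere
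\end{itemize}
\end{proof}

\subsection{Iterating the Ackermann Function}

Let $A_0(u)=u+1$ and $A_{j+1}(u)=A_j^{u+1}(1)$, and put $g(n)=A_n(0)$. The next lemma is proved in Appendix~\ref{app:bounds}.

\begin{lem}\label{lem:growth}
Every $A_j$ is strictly increasing and exceeds its argument. For $n\ge5$ we have $g^{2(n+1)}(n)\ge F_{\omega+1}(n)$.
\end{lem}

Following the method of Schnoebelen~\cite{Schnoebelen10}, we compute $A_j$ weakly in both directions. The difference is that here the index $j$ is the value of a counter. The procedures below use a stack and a counter $x$ other than its pool. The construct $\kw{loop}$ repeats its body any number of times, possibly none.
\[
\begin{array}{ll}
\rt{Up}: & \kw{either}\ \{\rt{zero?};\ \incr{x}\}\\
& \kw{or}\ \{\rt{push};\ \kw{loop}\{\decr{x};\ \rt{inc}\};\ \rt{reset}\ x;\ \incr{x};\\
& \qquad \rt{Up};\ \kw{loop}\{\rt{dec};\ \rt{Up}\};\ \rt{pop}\}\\[2mm]
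\rt{Down}: & \kw{either}\ \{\rt{zero?};\ \decr{x}\}\\
& \kw{or}\ \{\rt{push};\ \rt{Down};\ \kw{loop}\{\rt{inc};\ \rt{Down}\};\\
& \qquad \decr{x};\ \rt{reset}\ x;\ \kw{loop}\{\rt{dec};\ \incr{x}\};\ \rt{pop}\}
\end{array}
\]
In each procedure, all recursive calls have the same continuation: either go round the loop once more or leave it. So each procedure is a finite flowchart. A call is a jump to the start. The end of the body is followed by a choice between passing $\rt{base?}$ and exiting, or passing $\rt{above?}$ and jumping to the continuation. When started at the base frame, this flowchart performs exactly the recursion in the exact semantics.

\begin{lem}[Weak Computation]\label{lem:weak}
In the exact semantics, consider a call with $j$ in the pool and $x=u$. Both procedures restore the stack and the pool when they return. Moreover:
\begin{enumerate}
\item $\rt{Up}$ returns with $x\le A_j(u)$, and it can return with $x=A_j(u)$;
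\item $\rt{Down}$ returns with $A_j(x)\le u$, and if $u=A_j(v)$ it can return with $x=v$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $j$. For $j=0$ only the first branch is available, and the claims are clear. For $j+1$ only the second branch is available, and the recursive calls have $j$ in the pool.

In $\rt{Up}$, the new frame receives a number $v\le u$ and $x$ becomes $1$. At most $v+1$ calls follow. The result is therefore at most $A_j^{v+1}(1)\le A_{j+1}(u)$. Equality holds if $v=u$, all $u+1$ calls are made, and each returns its maximum.

In $\rt{Down}$, suppose that $v+1$ calls are made, so that the new frame stores $v$. After these calls $x\ge1$, since $\decr{x}$ succeeds. The induction hypothesis gives $u\ge A_j^{v+1}(1)=A_{j+1}(v)$, and the final value of $x$ is at most $v$. If $u=A_{j+1}(v)$, then $v+1$ calls can bring $x$ to $1$, and the last loop can then set $x=v$.
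\end{proof}

We now nest these procedures around a simulation of the machine.

\begin{thm}\label{thm:local}
Let $\mathcal M$ be a deterministic Minsky machine whose sum of counters is bounded by $F_{\omega+1}(|\mathcal M|)$. One can construct in polynomial time a local program that has a witness if and only if $\mathcal M$ halts.
\end{thm}

\begin{proof}
Let $n=\max(5,|\mathcal M|)$ and $J=2(n+1)$. Put $n_0=n$ and $n_i=g(n_{i-1})$, so that $n_J\ge F_{\omega+1}(|\mathcal M|)$ by Lemma~\ref{lem:growth}. The script has the counters of $\mathcal M$, further counters $x_0,\dots,x_J$, and stacks $S_1,\dots,S_J$. The pool of $S_i$ is $x_{i-1}$. Let $\rt{Up}_i$ and $\rt{Down}_i$ be the two procedures for the stack $S_i$ and the counter $x_i$.

The script $P_{J+1}$ simulates $\mathcal M$ with the budget $x_J$. An increment of a counter $c$ becomes $\decr{x_J};\incr{c}$. A decrement becomes $\decr{c};\incr{x_J}$. A successful zero test becomes $\rt{reset}\ c$. When $\mathcal M$ halts, the script runs $\kw{loop}\{\decr{c};\incr{x_J}\}$ for every counter $c$ of $\mathcal M$ and exits. For $1\le i\le J$ let
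\[
P_i\ =\ \rt{Up}_i;\ P_{i+1};\ \rt{Down}_i.
\]
The whole script increments $x_0$ exactly $n$ times, runs $P_1$, decrements $x_0$ exactly $n$ times, and enters $\err$. Its translation by Figure~\ref{fig:rules} is a local program of polynomial size.

Consider $P_i$ executed by the rules. Start it with $x_{i-1}=u$ and with all its other counters and stacks in their initial state. We prove two claims by downward induction on $i$.
\begin{enumerate}
\item[(a)] If $P_i$ exits, then $x_{i-1}\le u$.
\item[(b)] For $u=n_{i-1}$, the script $P_i$ can exit with $x_{i-1}=u$ if and only if $\mathcal M$ halts.
\end{enumerate}

Let $i=J+1$. No simulated instruction increases the sum of $x_J$ and the counters of $\mathcal M$, which gives (a). The sum decreases whenever a non-zero counter is reset. So an exit with $x_J=u$ requires a faithful halting computation. Conversely, the budget $n_J$ suffices for the computation of $\mathcal M$.

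Let $i\le J$. Within $P_i$ only the instructions of $S_i$ change $x_{i-1}$, so (a) follows from Lemma~\ref{lem:accounting}(1). Suppose that $P_i$ exits with $x_{i-1}=u=n_{i-1}$. By Lemma~\ref{lem:accounting}(2), the stack $S_i$ behaved exactly. Let $u'$ and $u''$ be the values of $x_i$ before and after $P_{i+1}$. Then
\[
n_i\ =\ A_{n_{i-1}}(0)\ \le\ u''\ \le\ u'\ \le\ A_{n_{i-1}}(0).
\]
The three inequalities follow, from left to right, from Lemma~\ref{lem:weak}(2), claim (a) for $P_{i+1}$, and Lemma~\ref{lem:weak}(1). Hence $u'=u''=n_i$, and $\mathcal M$ halts by claim (b) for $P_{i+1}$.

Conversely, suppose that $\mathcal M$ halts. Then $\rt{Up}_i$ can produce $x_i=n_i$, the script $P_{i+1}$ can preserve this value, and $\rt{Down}_i$ can return with the pool restored.

The case $i=1$ of (a) and (b) proves the theorem.
\end{proof}

\subsection{Encoding}

A program has a control state, whereas a monoconditional command that tests a fact cannot also test a state. It remains to bridge this gap.

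Take a local program with rules $\rho_1,\dots,\rho_m$ and put $b=2m+2$. The protection system has the rights of the program, a right for each control state, and rights $\rt{msg}_i$ and $\rt{wait}_i$ for $1\le i\le m$. Write $\rt{burn}(j)$ for $j$ consecutive \kw{destroy object} operations and $\rt{mint}(j)$ for $j$ consecutive \kw{create object} operations. Each of these operations has a parameter of its own.

Figure~\ref{fig:encoding} gives four commands for each rule $\rho_i$. The variables of the rule become parameters. By Definition~\ref{def:local}(2), the sets $D$ and $E^+$ mention only $x$ and variables of $N$, so $\rt{reply}_i$ is well defined.

\begin{figure}[ht]
\[
\begin{array}{ll}
\rt{request}_i: & \kw{if } a \kw{ in } (x,y) \kw{ then}\\
& \quad \text{delete the facts } E^-;\ \rt{burn}(b);\ \kw{enter } \rt{msg}_i \kw{ into } (x,Z);\ \rt{mint}(b)\\[1.5mm]
\rt{grant}_i: & \kw{if } q \kw{ in } (C,Z) \kw{ then}\\
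& \quad \rt{burn}(b);\ \kw{delete } q \kw{ from } (C,Z);\ \rt{mint}(i);\\
& \quad \kw{create object } Z';\ \kw{enter } \rt{wait}_i \kw{ into } (C,Z')\\[1.5mm]
\rt{reply}_i: & \kw{if } \rt{msg}_i \kw{ in } (x,Z) \kw{ then}\\
& \quad \kw{destroy object } Z;\ \rt{burn}(i);\ \rt{mint}(2i+1);\\
& \quad \text{destroy the subjects } D;\ \text{create the subjects } N;\ \text{enter the facts } E^+\\[1.5mm]
\rt{commit}_i: & \kw{if } \rt{wait}_i \kw{ in } (C,Z) \kw{ then}\\
& \quad \rt{burn}(2i+1);\ \kw{destroy object } Z;\ \rt{mint}(b);\\
& \quad \kw{create object } Z';\ \kw{enter } q' \kw{ into } (C,Z')
\end{array}
\]
\caption{The commands for $\rho_i=(q,\{x,y\},a(x,y),D,N,E^-,E^+,q')$.}
\label{fig:encoding}
\end{figure}

The initial configuration contains $M_0$, with all its entities as subjects. It also has one more subject $\rt{ctl}$ and $b+1$ pure objects. The subject $\rt{ctl}$ holds the right $q_0$ over one of these objects.

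\begin{thm}[Operational Correspondence]\label{thm:encoding}
The local program has a witness if and only if this configuration is unsafe for the right $\err$.
\end{thm}

\begin{proof}
Call an entry a \emph{control entry} if its right is a control state or some $\rt{wait}_i$. Only $\rt{grant}$ and $\rt{commit}$ commands enter one, and each of them needs one and removes it. So there is at most one control entry. It lies in the row of $\rt{ctl}$ and in the column of a pure object, which we call the \emph{seat}. The other pure objects are \emph{spare}.

The right $\err$ is entered only by the last operation of a $\rt{commit}_i$ with $q'=\err$, and always into a new cell. So it leaks exactly when such a command is executed. Consider a run that ends with a leak. No $\rt{request}$ or $\rt{reply}$ in this run destroys the seat, since the control entry would be lost for good.

A $\rt{msg}$ entry is \emph{live} if its column is a pure object. Only live entries can be used by a $\rt{reply}$, because of its first operation. We show that the run cycles through three phases. The initial configuration is in the first.

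\emph{Phase 1.} The seat carries a control state $q$, there are $b$ spare objects, and every live entry is in the column of the seat.

No $\rt{commit}$ is enabled, and a $\rt{reply}$ would destroy the seat. A $\rt{request}$ must burn exactly the spare objects. Its parameter $Z$ exists immediately afterwards, so $Z$ is the seat or a subject. Hence a $\rt{request}$ keeps the run in Phase~1. A $\rt{grant}_i$, where $\rho_i$ starts in $q$, also burns exactly the spare objects, and it leads to Phase~2.

\emph{Phase 2.} The seat carries $\rt{wait}_i$, and there are $i+1$ spare objects. One of them is the former seat $o$, and every live entry is in the column of $o$.

No $\rt{grant}$ is enabled. A $\rt{request}$ is impossible because $i+1<b$. The only enabled $\rt{commit}$ is $\rt{commit}_i$. It needs $2i+1$ spare objects, so it is impossible too. The next command is therefore some $\rt{reply}_j$. It destroys $o$ and $j$ of the other $i$ spare objects, so $j\le i$. It leads to Phase~3.

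\emph{Phase 3.} The seat carries $\rt{wait}_i$, there are $i+j+1$ spare objects with $j\le i$, and no entry is live.

No $\rt{grant}$ or $\rt{reply}$ is possible. A $\rt{request}$ is impossible because $i+j+1\le 2m+1<b$. So the next command is $\rt{commit}_i$, which requires $i+j+1\ge 2i+1$. Thus $j=i$. The command destroys every pure object. It returns to Phase~1 with the target state of $\rho_i$ and with no live entry.

Consequently the run is a sequence of \emph{rounds}. A round consists of some $\rt{request}$ commands followed by $\rt{grant}_i$, $\rt{reply}_i$ and $\rt{commit}_i$ for a single $i$. The entry used by $\rt{reply}_i$ was made by a $\rt{request}_i$ of the same round.

Let $\hat M$ be the matrix formed by the subjects other than $\rt{ctl}$ and by the rights of the program, which occur only among these subjects. We claim the following at the start of every round, up to renaming. If the seat carries $q$, then the program can reach a pair $(q,M)$ such that $\hat M$ has the same entities as $M$ and a subset of its facts.

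The claim holds initially. During a round, the $\rt{request}$ commands only delete facts from $\hat M$. The $\rt{request}_i$ that is answered found a fact $a(u,v)$ in $\hat M$, and hence in $M$. By Definition~\ref{def:local}(3), $u=v$ holds exactly when $x=y$. So $\rho_i$ applies to $(q,M)$ with $x\mapsto u$ and $y\mapsto v$. That request deleted the facts $E^-$ for this match, and $\rt{reply}_i$ performs the rest of the rule with $x\mapsto u$. The claim therefore holds after the round. In particular, a leak yields a witness.

Conversely, a step of the program by $\rho_i$ is reproduced exactly by the round $\rt{request}_i$, $\rt{grant}_i$, $\rt{reply}_i$, $\rt{commit}_i$, where the parameter $Z$ of the request is the seat. So a witness yields a leak.
\end{proof}

This completes the main result.

\begin{thm}[Complexity of Safety]\label{thm:lower}
The safety problem for monoconditional protection systems is $\FC_{\omega+1}$-complete.
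\end{thm}

\begin{proof}
Membership is Theorem~\ref{thm:upper}. Theorems~\ref{thm:local} and~\ref{thm:encoding} reduce the $F_{\omega+1}$-bounded halting problem to unsafety in polynomial time, and $\FC_{\omega+1}$ is closed under complement.
\end{proof}

\begin{rem}\label{rem:variants}
In the typed access matrix model~\cite{Sandhu92}, entities and parameters have fixed types. Theorem~\ref{thm:lower} holds for its monoconditional systems too. In Lemma~\ref{lem:normal}, take one group of created entities for each type and keep only the well-typed patterns. In Figure~\ref{fig:encoding}, use one type for subjects and one for pure objects, and give $Z$ the latter.

The theorem also holds for the variant of safety that asks whether a given initial subject can acquire a given right over a given initial entity~\cite{TL13}. For the upper bound, let the control record that one cell instead of the set $I$. For the lower bound, add a command that tests $\err$ in $(C,Z)$ and enters the target right into $(C,C)$.
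\end{rem}

\section{Related work}

The closest earlier result is that of Harrison and Ruzzo~\cite{HR78}, who decided safety for monoconditional systems without destroy operations. Other decidable classes restrict the model in different ways. The original paper~\cite{HRU76} treats commands with a single operation and systems that create nothing. Tripunitara and Li~\cite{TL13} corrected parts of that analysis and separated several versions of safety. Lipton and Snyder~\cite{LS78} related systems with a fixed set of subjects to vector addition systems. Sandhu~\cite{Sandhu92} and Soshi~\cite{Soshi00} use types to constrain creation. More recently, Tan et al.~\cite{Tan25} studied mono-operational commands over a finite universe in the NGAC model. Our result allows arbitrary command bodies and unbounded creation and destruction of both kinds of entity.

Our interfaces resemble those in the work of Kouzapas and Philippou~\cite{KP17}, which builds on the groups of Cardelli, Ghelli and Gordon~\cite{CGG05}. From it we take terminology, and with it we share the summary of a system by permissions with finite or unlimited multiplicity, the ordering of such summaries, and the route to safety through type preservation. Their interfaces are inferred from the syntax of a process, and $\omega$ arises from replication. Ours describe run-time states, and $\omega$ stands for many disjoint occurrences. It is this reading that permits the converse in Theorem~\ref{thm:realisation}. Our proofs do not depend on their theorems.

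Programs can also be seen as graph transformation systems. Bertrand et al.~\cite{BDKSS12} classify coverability for several classes of such systems, including context-free ones. K\"onig and St\"uckrath~\cite{KS14} obtain decidability when edges can always be contracted, or when paths have bounded length. The latter case uses a theorem of Ding~\cite{Ding92}. Neither hypothesis holds for our programs. Step~3 in the proof of Theorem~\ref{thm:short} uses the elementary special case of Ding's theorem in which the vertex cover is bounded.

Finally, several tools come from the theory of counter systems. Induction on the set of unlimited resources is due to Rackoff~\cite{Rackoff78}. Ackermannian bounds for Dickson's lemma are due to McAloon~\cite{McAloon84} and Figueira et al.~\cite{FFSS11}. Weak computation of a function and of its inverse, combined with a budget that exposes losses, was developed by Urquhart~\cite{Urquhart99} and Schnoebelen~\cite{Schnoebelen10}. Lazi\'c and Schmitz~\cite{LS16} use names to run reset counters of a computed dimension in $\nu$-Petri nets. Transitions of those nets can test that two tokens carry the same name, and their coverability problem is complete for the larger class $\FC_{\omega\cdot2}$. Our rules have no such test, and Lemma~\ref{lem:accounting} takes its place.

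\section{Conclusions}

We have shown that safety is decidable for all monoconditional protection systems and that it is $\FC_{\omega+1}$-complete. Together with the undecidability theorem of Harrison and Ruzzo, this completes the classification of the access-matrix model by the number of conditions in a command. The decision procedure rests on permission interfaces that are both sound and, given enough disjoint copies of a permission, exact.

Some finer questions remain. Our lower bound uses a number of rights that grows with the input, and we have not determined the exact complexity when that number is fixed. The lower bound also destroys both subjects and pure objects. It would be interesting to know the complexity when only one of the two destroy operations is available.

\appendix

\section{Numerical Bounds}\label{app:bounds}

This appendix proves the two estimates used in the main text.

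\begin{proof}[Proof of Lemma~\ref{lem:dickson}]
A \emph{cone} is a subset of $\{\gamma\}\times\N^e$ obtained by fixing the values of some coordinates. Its \emph{dimension} is the number of free coordinates. We read the sequence from left to right and maintain a finite multiset of cones that covers all terms not yet read. We start with the $|\Gamma|$ cones of dimension $e$.

On reading $(\gamma_i,v_i)$, choose a cone that contains it. Replace that cone by all cones obtained from it by fixing one free coordinate to a value smaller than the corresponding entry of $v_i$. Since the sequence is bad, these cover the later terms of the chosen cone. There are at most $t(t+i)^2$ new cones, and their dimension is lower by one.

Let $w_i\in\N^{e+1}$ count the cones of each dimension before term $i$ is read, with the highest dimension first. The vectors $w_i$ decrease strictly in the lexicographic order. Their entries are at most
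\[
t+i\,t\,(t+i)^2\ \le\ (t+i)^4\ <\ F_2(t+i),
\]
where the last inequality uses $t\ge8$. We say that $w_i$ occurs at time $t+i$.

Consider any strictly lexicographically decreasing sequence in $\N^f$ that occupies the times $\tau,\dots,\tau'-1$, where $\tau\ge1$, and whose entries at each time $\theta$ are less than $F_2(\theta)$. We claim that $\tau'\le F_{2f+2}(\tau)$. For $f=0$ there is at most one term, so the claim holds. For $f+1$, the first coordinate is non-increasing. It splits the sequence into at most $F_2(\tau)$ blocks on which it is constant. Applying the induction hypothesis to each block gives
\[
\tau'\ \le\ F_{2f+2}^{F_2(\tau)}(\tau)\ \le\ F_{2f+3}(F_2(\tau))\ \le\ F_{2f+3}^2(\tau)\ \le\ F_{2f+4}(\tau).
\]
Taking $f=e+1\le t+1$ and $\tau=t$, we obtain $L\le F_{2t+4}(t)\le F_\omega(2t+3)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
The first statement follows by induction on $j$ from $A_{j+1}(0)=A_j(1)$ and $A_{j+1}(u+1)=A_j(A_{j+1}(u))$. It gives $A_j^u(1)\ge u+1$, and therefore
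\[
A_{j+1}(u)\ge A_j(u+1)\ge u+2 .
\]
In particular $A_j(u)\le g(j+u)$, the function $g$ is increasing, and $A_{j+1}^u(1)\ge 2u$. Hence
\[
A_{j+2}(u)=A_{j+1}(A_{j+1}^u(1))\ge A_{j+1}(2u)=A_j^{u+1}(A_j^u(1))\ge A_j^{u+1}(u).
\]
Induction on $j$ now yields $F_j\le A_{2j}$. So $F_\omega(n)\le A_{2n+2}(n)\le g(3n+2)$.

For $n\ge5$ we have $g(n)\ge A_3(n-3)=2^n-3\ge 3n+2$, and so $F_\omega(n)\le g(g(n))$. Iterating this inequality $n+1$ times gives $F_{\omega+1}(n)\le g^{2(n+1)}(n)$.
\end{proof}

\end{document}
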